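\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\Inv}{\mathrm{Inv}_d}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Central Extensions of the Higher Witt Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the central extensions of the dg Lie algebra of vector fields on
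punctured $d$-space, for every $d\geq 2$. They are parametrized by
$H^{2d+2}(BGL_d)$. This was previously known in dimensions one and two.

Using Willwacher's cyclic cocycle on the Weyl algebra, we also prove a local
Grothendieck--Riemann--Roch theorem in all dimensions: the extension induced by
the differential operators on a tensor bundle corresponds to the component of
degree $2d+2$ of the Todd class times the Chern character.
\end{abstract}
\maketitle

\section{Introduction and Notations}
Fix $d\geq 2$. Let $X=\C^d$, $U=X\setminus\{0\}$ and $\cO=\C[z_1,\dots,z_d]$.
Let $V$ be the span of $\p_1,\dots,\p_d$, and let $W=\cO\otimes V$ be the Lie
algebra of polynomial vector fields. Every algebraic vector field on $U$ extends
to $X$, so the analog of the Witt algebra has to be defined by derived sections.
It is the dg Lie algebra
\[
\w=R\Gamma(U,T)=A\otimes V,
\]
where $(A,\bar\p)$ is the commutative model of $R\Gamma(U,\cO)$ recalled in
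Appendix \ref{app:model}. The cohomology of the complex $\w$ is $W$ in degree
$0$ and the local cohomology module $M=H^d_{\{0\}}(X,T)$ in degree $d-1$.

Central extensions of $\w$, in the homotopy sense, are classified by the Lie
algebra cohomology $H^2(\w)$. They are the higher-dimensional Virasoro algebras.
There is a natural source of such classes. Let
\[
\Inv=(S^{d+1}\gl_d^*)^{GL_d}\cong H^{2d+2}(BGL_d).
\]
For $P\in\Inv$, let $\tilde P(x_0,\dots,x_d)$ be the coefficient of
$s_0\cdots s_d$ in $P(\sum s_ix_i)$. For $v=\sum v^i\p_i\in\w$, let $K(v)$ be
the matrix with entries $-\p_jv^i$. Put
\begin{equation}\label{equ:cP}
c_P(v_0,\dots,v_d)=\Res\tilde P\bigl(K(v_0),\p K(v_1),\dots,\p K(v_d)\bigr),
\end{equation}
where $\p=\sum dz_i\,\p_i$. Koszul signs are understood throughout. This cochain
has total degree $2$, and for $d=1$ the formula gives the Virasoro cocycle. The
Grothendieck--Riemann--Roch formula for families of $d$-folds suggests that there
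are no other classes. Our first main result confirms this.

\begin{thm}\label{thm:class}
For every $d\geq2$, the map $P\mapsto[c_P]$ is an isomorphism
$\Inv\to H^2(\w)$. Furthermore, $H^j(\w)=0$ for $j=1$ and for $j<0$.
\end{thm}

The second result identifies the extensions that occur in nature. Let
$\cD=A[\p_1,\dots,\p_d]$ be the dg algebra of differential operators on $U$. A
representation $\rho:\gl_d\to\gl_r$ defines a tensor bundle, on which $\w$ acts by
\[
\ell_\rho:\w\to\gl_r(\cD),\qquad \ell_\rho(v)=v+\rho(K(v)).
\]
A class in $HC^1(\cD)$ defines a class in $H^2(\gl_r(\cD))$, which can be pulled
back along $\ell_\rho$. Let $P_\rho\in\Inv$ be the part of polynomial degree
$d+1$ of
\[
Td(x)\,Ch_\rho(x)=\det\Bigl(\frac{x}{1-e^{-x}}\Bigr)\tr e^{\rho(x)}.
\]

\begin{thm}\label{thm:grr}
The space $HC^1(\cD)$ is one-dimensional. It is spanned by the class of the
cocycle $\varphi$ defined in \eqref{equ:phi}, and for every $\rho$
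\[
\ell_\rho^*[\varphi]=[c_{P_\rho}]\in H^2(\w).
\]
\end{thm}

The cocycle $\varphi$ is built from the cyclic cocycle on the Weyl algebra of
Willwacher \cite{W}, which extends the Hochschild cocycle of Feigin, Felder and
Shoikhet \cite{FFS}. As in those papers, the Todd class arises from integrals of
the sawtooth function over configurations of points on a circle. Theorem
\ref{thm:class} allows us to identify the class by evaluating these integrals on
chains of a very special form.

We use two classical facts about $W$.

\begin{prop}[\cite{GF}, \cite{GFF}]\label{prop:GF}
We have $H_j(W)=0$ for $0<j\leq 2d$, and $\dim H_{2d}(W;W)=\dim\Inv$.
\end{prop}

These are usually stated for the continuous cohomology of formal vector fields,
with trivial and coadjoint coefficients respectively; see also \cite{Fu},
\cite{Kh}. The two versions are equivalent. Indeed, the Euler vector field reduces
both complexes to their parts of weight zero, which are finite-dimensional in each
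degree and dual to each other.

The difficulty in Theorem \ref{thm:class} is that a chain with $k$ entries from
$M$ and $2+k(d-2)$ entries from $W$ has total degree $2$, for every $k$. For
$d\geq3$ one therefore has to control the homology of $W$ in arbitrarily high
degrees. We do this with the following vanishing theorem.

\begin{thm}\label{thm:van}
For all $k\geq1$ and $j\leq k(d-1)$ we have $H_j(W;M^{\otimes k})=0$.
\end{thm}

\begin{rem}
For $d=1$, Theorem \ref{thm:class} is due to Gelfand and Fuks (see \cite{Fu}), and
Theorem \ref{thm:grr} is the local form of Mumford's formula \cite{ADKP},
\cite{BS}. The approach to Riemann--Roch through the cohomology of $W$ goes back
to Feigin and Tsygan \cite{FT}. The model $A$, and the analog of \eqref{equ:cP}
for current algebras, are due to Faonte, Hennion and Kapranov \cite{FHK}. For $\w$
and the classes coming from $H^{2d+2}(BGL_d)$, see \cite{HK}, \cite{Ka},
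\cite{Wi}. Hennion and Kapranov \cite{HK} computed the cohomology of the vector
fields on any smooth \emph{affine} variety, a hypothesis that fails for $U$.

The closest earlier work is that of Gui and Williams \cite{GW}, who obtained the
classification and the local Riemann--Roch theorem for $d=2$. To our knowledge the
case $d\geq 3$ was open. We do not compute $H^j(\w)$ for $j\geq3$.
\end{rem}

\subsection{Structure of the paper}
In Section \ref{sec:weyl} we recall the cocycle on the Weyl algebra and construct
$\varphi$. Theorem \ref{thm:van} is proved in Section \ref{sec:van}, and Theorem
\ref{thm:class} is deduced from it in Section \ref{sec:class}. Section
\ref{sec:char} contains the proof of Theorem \ref{thm:grr}. In Section
\ref{sec:appl} we draw some consequences and pass to the formal disk. Conventions
are collected in Appendix \ref{app}.

\section{The cocycle on the Weyl algebra}\label{sec:weyl}
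\subsection{Some Definitions}
We realize the Weyl algebra as $\C[y_1,\dots,y_d,p_1,\dots,p_d]$ with the Moyal
product, so that $p_a$ corresponds to $\p/\p y_a$. On a tensor product
$a_0\otimes\dots\otimes a_{2d}$ define
\[
\alpha_{ij}=\sum_{a=1}^d\bigl(\p_{p_a}^{(i)}\p_{y_a}^{(j)}
-\p_{y_a}^{(i)}\p_{p_a}^{(j)}\bigr),
\]
where the upper index indicates the factor. Let $\pi_{2d}$ be the determinant of
the $2d\times2d$ matrix whose $i$-th row consists of the $2d$ partial derivatives
acting on $a_i$, for $i=1,\dots,2d$. Let $\mu$ evaluate all factors at $y=p=0$ and
multiply the results. Let $b_1$ be the $1$-periodic function equal to $t-\frac12$
on $(0,1)$. It is odd and has mean zero. Wedge products are embedded into tensor
products as signed sums over all permutations.

\subsection{The Formula}
By \cite{FFS},
\[
\tau_{2d}=\mu\circ\int_{0=t_0<t_1<\dots<t_{2d}<1}
\prod_{i<j}e^{b_1(t_j-t_i)\alpha_{ji}}\,dt\circ\pi_{2d}
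\]
is a normalized Hochschild cocycle. By \cite{W}, it is the top component of a
cocycle
\[
\tau=e^{-u\iota_\omega}\tau_{2d}=\sum_{k=0}^d u^{d-k}\tau_{2k}
\]
of the cyclic $(b,B)$-complex. Here $\iota_\omega=\sum_a\iota_{p_a}\iota_{y_a}$,
and $\iota_f$ inserts $f$ into all slots but the zeroth, with alternating signs.
For $r\times r$ matrices one composes with the trace and writes $\tau^r_{2k}$.
These cochains extend to arguments that are polynomial in $p$ and formal in $y$,
see \cite[Section 2]{EF}.

We need the following consequence of \cite[Lemma 2.2]{FFS}:
\begin{equation}\label{equ:torus}
\tau^r_{2d}(a_0\otimes a_1\wedge\dots\wedge a_{2d})
=\int_{(\R/\Z)^{2d+1}}\tr\mu\Bigl(\prod_{i<j}e^{b_1(t_j-t_i)\alpha_{ji}}\,
\pi_{2d}(a_0\otimes\dots\otimes a_{2d})\Bigr)dt,
\end{equation}
where the matrices are multiplied in the cyclic order of the points $t_i$. We have
used rotation invariance to integrate over $t_0$ as well.

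\subsection{A cyclic cocycle on $\cD$}
For $D\in\cD$, let $\hat D\in A[[y]][p]$ be its Taylor expansion, obtained by
substituting $z+y$ for $z$ and $p_a$ for $\p_a$. This is a homomorphism of dg
algebras. The form $\theta=-\sum dz_a\,p_a$ is a Maurer--Cartan element of
$\Omega_A[[y]][p]$, and $\p\hat D+[\theta,\hat D]=0$. For $n=d,d-2,\dots$, put
\begin{equation}\label{equ:phi}
\varphi_n(D_0\otimes\dots\otimes D_n)=\epsilon\Res\tau_{n+d}
\bigl(Sh(\hat D_0\otimes\dots\otimes\hat D_n,\,1\otimes\theta^{\otimes d})\bigr).
\end{equation}
Here $Sh$ is the shuffle product and $\tau$ is extended $\Omega_A$-linearly. The
sign $\epsilon$ depends only on $d$ and is fixed in Lemma \ref{lem:wheels}.

\begin{lemma}\label{lem:phi}
The cochains $\varphi_n$ form a cyclic cocycle $\varphi$ of total degree $1$. In
particular, $\varphi_d$ is a Hochschild cocycle.
\end{lemma}
\begin{proof}
For a Maurer--Cartan element $\theta$ in any dg algebra, the shuffle product with
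$\sum_l(-1)^l\,1\otimes\theta^{\otimes l}$ maps the Hochschild complex of the
twisted algebra to that of the original one \cite[Section 2.4]{EF}. It also
commutes with $B$, see \cite[Section 5.2]{W}. Since $\Omega_A$ is graded
commutative, applying $\tau$ then gives a chain map from the cyclic complex of
$\cD$ to $\Omega_A[2d]$. We compose it with $\Res$, a cocycle of degree $2d-1$.
The residue vanishes unless all the $dz_a$ are present, so only $l=d$ contributes.
\end{proof}

\begin{lemma}\label{lem:HC}
The natural map $HH_1(\cD)\to HC_1(\cD)$ is an isomorphism of one-dimensional
spaces.
\end{lemma}
\begin{proof}
Let $D_X=\cO[\p_1,\dots,\p_d]$, so that $\cD=A\otimes_\cO D_X$. As
$A\otimes_\cO A\to A$ is a quasi-isomorphism, so is
$\cD\otimes^L_{D_X}\cD\to\cD$. Hence $HH_\bullet(\cD)=HH_\bullet(D_X,\cD)$. The
latter is computed by the Koszul complex of the commuting operators $[z_a,\cdot]$
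and $[\p_a,\cdot]$ on $\cD$. The first $d$ of them leave only $A$, in degree $d$.
The remaining ones give the de Rham complex $\Omega_A$. Therefore
\[
HH_j(\cD)\cong H^{2d-j}(U,\C),
\]
which is $\C$ for $j=1,2d$ and zero otherwise. The filtration of the cyclic
complex by columns is increasing and exhaustive, and its graded pieces have
homology $HH_{\bullet-2i}(\cD)$, $i\geq0$. This gives the claim.
\end{proof}

\section{The vanishing theorem}\label{sec:van}
Call a chain complex \emph{$c$-connective} if its homology vanishes in degrees
$<c$. We first estimate the homology of $W$ with coefficients in $W^{\otimes m}$.
We then filter the chains by the number of distinct points that they involve. This
filtration goes back to Gelfand and Fuks and to Bott and Segal \cite{BoS}; its
algebraic counterpart is the basis of \cite{HK}.

\subsection{The estimate at one point}
Let $W_1\subset W_0\subset W$ consist of the vector fields vanishing at the origin
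to second and to first order, respectively. As a $GL_d$-module,
$W=\bigoplus_a S^aV^*\otimes V$.

\begin{lemma}\label{lem:rows}
Let $E$ be a tensor product of fewer than $d$ symmetric powers of $V^*$ and of any
number of copies of $V$. Then $(E\otimes\det V)^{GL_d}=0$.
\end{lemma}
\begin{proof}
The invariants are
$\Hom_{GL_d}(S^{a_1}V\otimes\dots\otimes S^{a_l}V,\,V^{\otimes n}\otimes\det V)$
with $l<d$. By Pieri's rule, the Young diagrams in the source have at most $l$
rows. Those in the target have $d$ rows.
\end{proof}

\begin{lemma}\label{lem:point}
For $m\geq1$ we have
\[
H_j(W;W^{\otimes m})\cong H_{j-d}(W_0;\det V\otimes V\otimes W^{\otimes(m-1)}).
\]
This space is zero for $j\leq 2d-m$.
\end{lemma}
\begin{proof}
Let $N=V\otimes W^{\otimes(m-1)}$. Evaluation of the first factor at $0$ is a map
of $W_0$-modules $W^{\otimes m}\to N$. Dividing by the chains with fewer than $d$
entries outside $W_0$, and then evaluating, gives a chain map
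\[
C_\bullet(W;W^{\otimes m})\to C_{\bullet-d}(W_0;\det V\otimes N).
\]
Filter the source by the number $b$ of entries outside the abelian subalgebra $V$,
and the target by degree. The first page of the source is
$H_a(V;\cO\otimes N_b)$, where $N_b=N\otimes\Lambda^b(W/V)$. The action of $V$ on
$N_b$ is locally nilpotent. Thus the operator $\exp(\sum z_i\otimes\p_i)$
identifies $\cO\otimes N_b$ with the module in which $V$ acts on $\cO$ alone. By
the Poincar\'e lemma only $a=d$ contributes, and evaluation at $0$ identifies this
homology with $\det V\otimes N_b$. Since $W=V\oplus W_0$, our map is an
isomorphism on first pages.

The subalgebra $\gl_d\subset W_0$ acts semisimply on chains and trivially on
homology, so only the invariant chains matter. In $\Lambda^bW_0\otimes N$ there
are $b+m-1$ symmetric powers of $V^*$. By Lemma \ref{lem:rows} there are no
invariant chains for $b\leq d-m$.
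\end{proof}

Put $C(m)=C_\bullet(W;W^{\otimes m})$ for $m\geq1$, and $C(0)=C_{>0}(W)$. By Lemma
\ref{lem:point} and Proposition \ref{prop:GF},
\begin{equation}\label{equ:conn}
C(m)\ \text{ is $(2d+1-m)$-connective for all } m\geq0.
\end{equation}
These complexes are graded by the weight of the Euler field. Each weight space is
finite-dimensional in each homological degree.

\subsection{Completion along diagonals}
Fix $k\geq1$ and write $[k]=\{1,\dots,k\}$. For $S\subset[k]\times[d]$, let
$B_S\subset X^k$ be the affine open set on which the coordinates indexed by $S$
are invertible. The extended \v Cech complex, with
$\bigoplus_{|S|=s}\Gamma(B_S,T^{\boxtimes k})$ in cohomological degree $s$, is a
complex of $W$-modules. Its only cohomology is $M^{\otimes k}$, in degree $dk$.
Let $Q$ be the total complex of
\[
\bigoplus_{S}C_\bullet\bigl(W;\Gamma(B_S,T^{\boxtimes k})\bigr),
\]
in which chains with $n$ entries from $W$ have homological degree $n-|S|$. Then
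$H_j(Q)=H_{j+dk}(W;M^{\otimes k})$. So Theorem \ref{thm:van} says that $Q$ is
$(1-k)$-connective.

Let $\cT_n=T^{\boxtimes(k+n)}$, a vector bundle on $X^{k+n}$. We call the first $k$
factors \emph{marked}. The term of $Q$ indexed by $(S,n)$ is the space of
sign-twisted coinvariants of $\Gamma(B_S\times X^n,\cT_n)$ under permutations of
the unmarked factors. The Chevalley--Eilenberg differential is a signed sum of maps
$\beta_{ij}$, where at least one of $i,j$ is unmarked. The map $\beta_{ij}$ takes
the bracket of two factors. It is a differential operator followed by restriction
along the diagonal embedding
\[
e_{ij}:X^{k+n-1}\to X^{k+n}.
\]
Hence, if $e_{ij}(Z')\subset Z$ for closed subsets $Z'$ and $Z$, then $\beta_{ij}$
extends to a map from the formal completion of $\cT_n$ along $Z$ to that of
$\cT_{n-1}$ along $Z'$.

Let $Y_q\subset X^{k+n}$ be the set of tuples with at most $q$ distinct entries.
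For a partition $\pi$ of $[k+n]$ into exactly $q$ blocks, let
$\Delta_\pi\cong X^q$ be the corresponding diagonal. We define three complexes by
changing the terms $\Gamma(B_S\times X^n,\cT_n)$ of $Q$, before taking
coinvariants:
\begin{itemize}
\item for $Q_q$, take the completion along $Y_q$;
\item for $G_q$, take the sum over $\pi$ of the completions along $\Delta_\pi$;
\item for $G'_q$, take the sum over $\pi$ of the completions along
$\Delta_\pi\cap Y_{q-1}$.
\end{itemize}
In $G_q$ and $G_q'$, the differential on the summand $\pi$ uses only those
$\beta_{ij}$ for which $i$ and $j$ lie in the same block. Note that $Q_0=0$ and
$G_1'=0$, because $Y_0$ is empty.

\begin{lemma}\label{lem:MV}
For $q\geq1$, the restriction maps give an exact sequence of complexes
\[
0\to Q_q\to Q_{q-1}\oplus G_q\to G'_q\to0,
\]
where the second map is the difference of the two restrictions.
\end{lemma}
\begin{proof}
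Let $\pi'$ be a partition of $[k+n-1]$ into $q$ blocks. Then
$e_{ij}(\Delta_{\pi'})=\Delta_\pi$ for a unique $\pi$. This $\pi$ has $q$ blocks,
and $i,j$ lie in the same one. Also $e_{ij}^{-1}(Y_l)=Y_l$ for all $l$. It follows
that the restrictions are chain maps.

Exactness can be checked for fixed $S$ and $n$, before taking coinvariants. The
set $Y_q$ is obtained from $Y_{q-1}$ by adding the $\Delta_\pi$ one at a time. Two
different $\Delta_\pi$ meet only inside $Y_{q-1}$. So each new $\Delta_\pi$ meets
the union of the previous sets exactly in $\Delta_\pi\cap Y_{q-1}$. The claim
follows by induction from the Mayer--Vietoris sequence \eqref{equ:MV}.
\end{proof}

\begin{lemma}\label{lem:layer}
The complexes $G_q$ and $G'_q$ are $(q-k)$-connective.
\end{lemma}
\begin{proof}
Numbering the blocks replaces partitions by surjections $f:[k+n]\to[q]$. The
resulting complexes contain $G_q$ and $G_q'$ as direct summands, so it suffices to
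treat them. They split according to the restriction of $f$ to the marked set
$[k]$. Fix this restriction, and let $m_a$ be the number of marked elements over
$a\in[q]$. Thus $\sum m_a=k$.

First fix $S$ as well. Let $\xi_1,\dots,\xi_q\in X$ be the coordinates on $X^q$.
Let $R$ be the ring of functions on the preimage of $B_S$ in $X^q$. In the case of
$G'_q$, complete $R$ along the set where two of the $\xi_a$ coincide. Substitute
$\xi_{f(i)}+y_i$ for the $i$-th point of $X^{k+n}$. This maps the completed
sections of $\cT_n$ to the kernel of the flat connection
\[
\nabla=\sum_{a=1}^q d\xi_a\cdot\Bigl(\p_{\xi_a}-\sum_{f(i)=a}\p_{y_i}\Bigr)
\quad\text{on}\quad R[[y_1,\dots,y_{k+n}]]\otimes V^{\otimes(k+n)}.
\]
The de Rham complex of $\nabla$ is a resolution of these sections. To see this,
choose $i(a)\in f^{-1}(a)$ for each $a$, and use the variables $\xi_a+y_{i(a)}$,
$y_{i(a)}$ and $y_i-y_{i(f(i))}$. Then $\nabla$ becomes minus the de Rham
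differential in the formal variables $y_{i(a)}$, and the Poincar\'e lemma applies.

The resolution does not depend on these choices and has length $dq$. It is
compatible with permutations and with the brackets, which now act $R$-linearly in
the variables $y_i$. Sum over $n$ and $f$ and take coinvariants. Each term of the
resolution becomes a finite direct sum of copies of the complex
\[
\prod_{w\in\Z}R\otimes\bigl(C(m_1)\otimes\dots\otimes C(m_q)\bigr)_w,
\]
where $w$ is the Euler weight. A block with $m_a=0$ gives $C(0)$ because $f$ is
surjective. By \eqref{equ:conn} this complex is $((2d+1)q-k)$-connective. Hence
for fixed $S$ our complex is $((d+1)q-k)$-connective.

It remains to include the \v Cech direction. The completed sections depend on $S$
only through its image under $f\times\mathrm{id}$ in $[q]\times[d]$. If two
indices have the same image, we may omit one of them: the kernel of the resulting
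projection is the cone of an isomorphism. So the \v Cech complex can be shortened
to length at most $dq$. This lowers the connectivity by at most $dq$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:van}}
We show by induction that every $Q_q$ is $(1-k)$-connective. For $q=1$ we have
$Q_1=G_1$, and Lemma \ref{lem:layer} applies. For $q\geq2$ and $j\leq-k$, Lemma
\ref{lem:MV} gives an exact sequence
\[
H_{j+1}(G'_q)\to H_j(Q_q)\to H_j(Q_{q-1})\oplus H_j(G_q).
\]
Since $j+1<q-k$, the outer terms vanish by Lemma \ref{lem:layer} and the induction
hypothesis.

A term of degree $j$ in $Q$ has $n\leq j+dk$, and $Y_q$ is all of $X^{k+n}$ as
soon as $q\geq k+n$. So for large $q$ the map $Q\to Q_q$ is an isomorphism in all
degrees $\leq 1-k$. Hence $Q$ is $(1-k)$-connective. \qed

\section{Central extensions}\label{sec:class}
\subsection{The upper bound}
The wedge product $v_0\otimes v_1\wedge\dots\wedge v_n\mapsto
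v_0\wedge\dots\wedge v_n$ is a chain map
$C_\bullet(W;\w)\to C_{\bullet+1}(\w)$.

\begin{prop}\label{prop:onto}
The induced map $H_1(W;\w)\to H_2(\w)$ is surjective, and
$H_1(W;\w)\cong H_d(W;M)$ has dimension $\dim\Inv$. Moreover, $H_j(\w)=0$ for
$j=1$ and for $j<0$.
\end{prop}
\begin{proof}
Let $F_k\subset C_\bullet(\w)$ be spanned by the chains with at most $k$ entries
outside the subalgebra $W$. This filtration is exhaustive, and
\[
F_0=C_\bullet(W),\qquad
F_k/F_{k-1}=C_\bullet\bigl(W;\Sym^k((\w/W)[1])\bigr).
\]
The projection $\w/W\to M[1-d]$ is a quasi-isomorphism of bounded complexes of
$W$-modules. Thus $H_j(F_k/F_{k-1})$ is a direct summand of
$H_{j+k(d-2)}(W;M^{\otimes k})$. By Theorem \ref{thm:van} it vanishes for
$j\leq k$, if $k\geq 1$. Together with $H_1(W)=0$, this proves the last assertion.
It also shows that $H_2(F_1)\to H_2(\w)$ is onto.

Now consider the maps
\[
H_1(W;\w)\to H_2(F_1)\to H_2(F_1/F_0)=H_1(W;\w/W)=H_d(W;M).
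\]
The second is injective because $H_2(W)=0$. The composite is bijective because
$H_0(W;W)=H_1(W;W)=0$, by Lemma \ref{lem:point}. So the first map is onto.

Let $\delta=(z_1\cdots z_d)^{-1}\in H^d_{\{0\}}(\cO)$ and $M_0=\delta V\subset M$.
The space $M_0$ is killed by $W_1$ and is isomorphic to $\det V\otimes V$ as a
$\gl_d$-module. It generates $M$ freely over $\C[\p_1,\dots,\p_d]$. Hence $M$ is
induced from the $W_0$-module $M_0$. Shapiro's lemma and Lemma \ref{lem:point} give
\[
H_d(W;M)\cong H_d(W_0;\det V\otimes V)\cong H_{2d}(W;W).
\]
The dimension is now given by Proposition \ref{prop:GF}.
\end{proof}

\subsection{The lower bound}
\begin{lemma}\label{lem:cocycle}
Each $c_P$ is a cocycle.
\end{lemma}
\begin{proof}
By \cite{FHK}, the formula
$\gamma_P(x_0,\dots,x_d)=\Res\tilde P(x_0,\p x_1,\dots,\p x_d)$ defines a cocycle
of total degree $2$ on $\gl_d(A)$. The Lie derivative along $v\in\w$ commutes with
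$\p$, and it maps forms of top degree in the $dz_a$ to $\p$-exact forms. So
$\gamma_P$ is $\w$-invariant. Its extension by zero is therefore a cocycle on
$\w\ltimes\gl_d(A)$. The map $v\mapsto(v,K(v))$ is a homomorphism into this
semidirect product, because $v+K(v)$ is the operator $[v,\cdot]$ on $\w$. The
pullback of $\gamma_P$ is $c_P$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
If $P\neq0$, then $[c_P]\neq0$.
\end{lemma}
\begin{proof}
For $v_1,\dots,v_d\in W$, the value $c_P(v_0,\dots,v_d)$ depends only on the image
of $v_0$ in $M$. So the pullback of $c_P$ to $C_\bullet(W;\w)$ comes from a
$GL_d$-invariant cocycle $\kappa$ on $C_d(W;M)$. As $H_1(W;\w)\cong H_d(W;M)$, it
suffices to find a cycle on which $\kappa$ is non-zero.

Restrict $P$ to diagonal matrices $\sum x_ie_i$. It is a non-zero symmetric
polynomial of degree $d+1$ in $d$ variables. So it contains a monomial
$x_d^{\lambda_1}x_{d-1}^{\lambda_2}\cdots$ with
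$\lambda_1\geq\lambda_2\geq\cdots$ and $\lambda_1\geq2$. Write this monomial as
$x_d^2\,x_{i_1}\cdots x_{i_{d-1}}$ with $i_1\leq\dots\leq i_{d-1}$. Then
$i_{d-1}\geq d-1$ and $i_{s+1}\leq i_s+1$, so $i_s\geq s$ for all $s$. For
$1\leq s<d$ put
\[
v_s=\begin{cases}-z_sz_{i_s}\p_{i_s}&\text{if }i_s>s,\\
-\frac12z_s^2\p_s&\text{if }i_s=s,\end{cases}
\]
and let $v_d=-\frac16z_d^3\p_d$ and $v_0=\delta\p_d$. All the matrices $K(v_s)$
are lower triangular. Their diagonal parts are $z_se_{i_s}$ for $1\leq s<d$,
$\frac12z_d^2e_d$ for $s=d$, and $-(\p_d\delta)e_d$ for $s=0$. On lower triangular
matrices, $\tilde P$ depends only on the diagonal parts. Hence
\[
\kappa(v_0\otimes v_1\wedge\dots\wedge v_d)
=\pm\tilde P(e_d,e_{i_1},\dots,e_{i_{d-1}},e_d)\neq0 .
\]
This chain lies in $M_0\otimes\Lambda^dW_1$. Let $\zeta$ be its projection to the
$GL_d$-invariants. Then $\kappa(\zeta)\neq0$. The boundary of $\zeta$ lies in
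$(M_0\otimes\Lambda^{d-1}W_1)^{GL_d}$, which is zero by Lemma \ref{lem:rows}. So
$\zeta$ is the required cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Lemmas \ref{lem:cocycle} and \ref{lem:nonzero}, the map $\Inv\to H^2(\w)$ is
well defined and injective. Cohomology is dual to homology, so Proposition
\ref{prop:onto} gives $\dim H^2(\w)\leq\dim\Inv$, as well as the vanishing
statement.
\end{proof}

\section{Characteristic classes}\label{sec:char}
\subsection{The evaluation of the cocycle}
The following computation adapts the one in \cite{FFS} and
\cite[Appendix C]{W}. There the zeroth argument is $1$. Here it is a vector field
and takes part in the graphs, which is what produces the component of degree
$d+1$. We write $\varphi_d$ also for its extension to matrices by the trace.

\begin{lemma}\label{lem:wheels}
The sign $\epsilon$ can be chosen, independently of $\rho$, so that for all
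$v_0\in\w$ and $v_1,\dots,v_d\in W$
\[
\varphi_d\bigl(\ell_\rho(v_0)\otimes\ell_\rho(v_1)\wedge\dots\wedge
\ell_\rho(v_d)\bigr)=c_{P_\rho}(v_0,\dots,v_d).
\]
\end{lemma}
\begin{proof}
We have $f\star p_a=fp_a-\frac12\p_{y_a}f$. So the Taylor expansion of
$\ell_\rho(v)$ has Weyl symbol
\[
a(v)=\sum_i v^i(z+y)\,p_i+g\bigl(K(v)(z+y)\bigr),\qquad
g(x)=\rho(x)+\tfrac12\tr x.
\]
Up to a sign depending only on $d$, the left-hand side of the lemma is the residue
of
\[
\tau_{2d}^r\bigl(a(v_0)\otimes a(v_1)\wedge\dots\wedge a(v_d)\wedge
p_1\wedge\dots\wedge p_d\bigr)\,dz_1\cdots dz_d .
\]
We evaluate this by \eqref{equ:torus}. In $\pi_{2d}$, all the $p$-derivatives must
act on the last $d$ arguments. These become constants, and their positions
integrate to $1$. The $y$-derivatives act on $a(v_1),\dots,a(v_d)$, and
$\p_{y_b}a(v)=a([\p_b,v])$. Summed with signs, they produce the differentials $\p$
in \eqref{equ:cP}. It therefore suffices to show that, for any vector fields
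$w_0,\dots,w_d$,
\begin{multline}\label{equ:graphs}
\int_{(\R/\Z)^{d+1}}\tr\mu\Bigl(\prod_{i<j}e^{b_1(t_j-t_i)\alpha_{ji}}\,
a(w_0)\otimes\dots\otimes a(w_d)\Bigr)dt\\
=\tilde P_\rho\bigl(K(w_0),\dots,K(w_d)\bigr).
\end{multline}

Expand the left-hand side in directed graphs on $\{0,\dots,d\}$ without loops. An
edge $i\to j$ differentiates the $i$-th factor in $p$ and the $j$-th in $y$, and
has weight $b_1(t_i-t_j)$. At each vertex we choose one of the two summands of
$a(w_i)$. Let $I$ be the set of vertices at which the first summand is chosen. A
vertex in $I$ carries a scalar and has exactly one outgoing edge. The other
vertices have no outgoing edge.

Suppose a vertex of $I$ has no incoming edge. Then its position enters the
integrand only through one factor $b_1$, and the integral vanishes. In all other
graphs each vertex of $I$ receives one of the $|I|$ edges. Such a graph consists of
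disjoint oriented cycles of length at least two covering $I$, and of isolated
vertices.

The Fourier coefficients of $b_1$ are $-1/(2\pi in)$ for $n\neq0$. So a cycle of
length $l$ has weight
\[
\sum_{n\neq0}\Bigl(\frac{-1}{2\pi in}\Bigr)^l=-\frac{B_l}{l!},
\]
where $B_l$ is the Bernoulli number. This is zero for odd $l\geq 3$. For even $l$,
the derivatives along the cycle give the trace of the product of the matrices
$K(w_i)$ in it. The sum over all systems of cycles on $I$ is therefore the
polarization of the part of degree $|I|$ of
\[
\exp\Bigl(-\sum_{l\geq2}\frac{B_l}{l\cdot l!}\tr x^l\Bigr)
=\det\Bigl(\frac{x/2}{\sinh(x/2)}\Bigr).
\]
The isolated vertices give the trace of the product of the matrices $g(K(w_i))$,
averaged over all orderings. This is the polarization of the corresponding part of
$\tr e^{g(x)}$. Summing over $I$, we obtain the polarization of the part of degree
$d+1$ of
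\[
\det\Bigl(\frac{x/2}{\sinh(x/2)}\Bigr)e^{\frac12\tr x}\tr e^{\rho(x)}
=Td(x)\,Ch_\rho(x).
\]
This proves \eqref{equ:graphs}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:grr}}
By Proposition \ref{prop:onto}, it suffices to compare $\ell_\rho^*[\varphi]$ and
$[c_{P_\rho}]$ on the image of $H_1(W;\w)$. On this image a cyclic class is
evaluated through its underlying Hochschild class, see Appendix \ref{app:cyc}. For
$\varphi$ this is the class of $\varphi_d$. Both $\varphi_d$ and $c_{P_\rho}$
vanish unless there are exactly $d+1$ arguments, and in that case they agree by
Lemma \ref{lem:wheels}. Hence $\ell_\rho^*[\varphi]=[c_{P_\rho}]$.

Take $\rho=\lambda\tr$. Then $P_\rho$ is a polynomial in $\lambda$ with leading
coefficient $(\tr x)^{d+1}/(d+1)!$, so $P_\rho\neq0$ for some $\lambda$. By Theorem
\ref{thm:class}, $[\varphi]\neq0$. By Lemma \ref{lem:HC} it spans $HC^1(\cD)$. \qed

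\section{Applications}\label{sec:appl}
\subsection{Central charges of tensor bundles}
\begin{cor}
The class $\ell_\rho^*[\varphi]$ vanishes if and only if $P_\rho=0$. The classes
$\ell_\rho^*[\varphi]$ span $H^2(\w)$.
\end{cor}
\begin{proof}
The first statement follows from Theorems \ref{thm:class} and \ref{thm:grr}. The
span of the characters $Ch_\rho$ contains all symmetric polynomials in the
$e^{x_i}-1$. So, given $P\in\Inv$, some linear combination of them equals $P$ up to
terms of degree $>d+1$. Multiplying by $Td$ does not change its part of degree
$d+1$.
\end{proof}

For example, for $d=3$ the space $H^2(\w)$ has dimension four, with a basis
corresponding to $c_1^4$, $c_1^2c_2$, $c_2^2$ and $c_1c_3$. The trivial line
bundle has central charge
\[
\tfrac1{720}\bigl(-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3\bigr).
\]

\subsection{The formal disk}
Let $\hat\cO=\C[[z]]$ and $\hat\w=\hat\cO\otimes_\cO\w$. This is the dg Lie algebra
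of vector fields on the punctured formal disk. Call a cochain of $\hat\w$
\emph{continuous} if each of its components is $z$-adically continuous on every
product of finitely generated $\hat\cO$-submodules.

\begin{prop}
Restriction identifies the continuous cohomology of $\hat\w$ with
$H^\bullet(\w)$. In particular, Theorem \ref{thm:class} holds for $\hat\w$.
\end{prop}
\begin{proof}
The Euler field $E=\sum z_i\p_i$ defines a grading of $\w$. Every finitely
generated submodule of $\hat\w$ lies in the completion of a finitely generated
graded submodule $N\subset\w$. The weight spaces of $N$ are finite-dimensional, and
its weights are bounded below. So the continuous cochains are exactly the cochains
of $\w$ that involve only finitely many weights on each $N^{\otimes n}$.

These cochains form a subcomplex containing all cochains of weight zero. Both this
subcomplex and the full complex split into the part of weight zero and a part on
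which $E$ acts invertibly. The latter is acyclic by Cartan's formula.
\end{proof}

\begin{rem}
The algebra $\cD$ acts on the Tate complex $\hat\cO\otimes_\cO A$. The construction
of \cite{FHK} attaches to this action the determinantal, or Tate, class in
$HC^1(\cD)$. It is shown there that the restriction of this class to $A$ is
non-zero. By Theorem \ref{thm:grr}, the Tate class is therefore a non-zero multiple
of $[\varphi]$. So the determinantal extension of $\w$ attached to $\rho$ is
$[c_{P_\rho}]$, up to a non-zero factor that depends only on $d$. We have not
computed this factor.
\end{rem}

\appendix
\section{Standard definitions}\label{app}
\subsection{The model $A$}\label{app:model}
Following \cite{FHK}, let
\[
J=\{(z,[z^*])\in\C^d\times\mathbb P^{d-1}:\ \textstyle\sum z_iz_i^*\neq0\}.
\]
This is an affine variety, and $J\to U$ is a bundle of affine spaces of dimension
$d-1$. The commutative dg algebra $(A,\bar\p)$ is the algebra of global relative
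differential forms of $J$ over $U$. It consists of flat $\cO$-modules in degrees
$0,\dots,d-1$ and represents $R\Gamma(U,\cO)$. In particular,
$A\otimes_\cO A\to A$ is a quasi-isomorphism. The cohomology of $A$ is $\cO$ in
degree $0$ and
\[
H^d_{\{0\}}(\cO)=(z_1\cdots z_d)^{-1}\C[z_1^{-1},\dots,z_d^{-1}]
\]
in degree $d-1$. The derivations $\p_i$ act on $A$ and commute with $\bar\p$. This
defines $\cD$, and $\w=A\otimes V$ is a dg Lie subalgebra of $\cD$.

The algebra $\Omega_A=A\otimes\Lambda[dz_1,\dots,dz_d]$, with differential
$\bar\p+\p$, computes the de Rham cohomology of $U$. The residue of
$a\,dz_1\cdots dz_d$, for $a\in A^{d-1}$, is the coefficient of
$(z_1\cdots z_d)^{-1}$ in the class of $a$. On all other components the residue is
zero. It is $GL_d$-invariant and vanishes on the images of $\p$ and $\bar\p$.

\subsection{Lie algebra and cyclic homology}\label{app:cyc}
For a dg Lie algebra $\mathfrak g$, the chain complex is
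$C_\bullet(\mathfrak g)=\bigoplus_n\Sym^n(\mathfrak g[1])$. The chain
$x_1\wedge\dots\wedge x_n$ has degree $n-\sum|x_i|$. The cochain complex is the
full linear dual, so a cochain may have infinitely many components. Hochschild and
cyclic chains of dg algebras are also formed with direct sums, and cochains by
duality.

Let $\mathfrak g=\gl_r(\cD)$. The assignment
\[
x_0\otimes x_1\wedge\dots\wedge x_n\mapsto
\sum_{\sigma\in S_n}\pm\tr(x_0\otimes x_{\sigma(1)}\otimes\dots\otimes x_{\sigma(n)})
\]
is a chain map from $C_\bullet(\mathfrak g;\mathfrak g)$ to the Hochschild complex
of $\cD$. It descends to a chain map from $C_{\bullet+1}(\mathfrak g)$ to Connes'
complex of cyclic coinvariants \cite[Section 10.2]{Lo}. The dual of the latter is
the map $HC^1(\cD)\to H^2(\mathfrak g)$ used in Theorem \ref{thm:grr}. By
construction, on cycles coming from $C_\bullet(\mathfrak g;\mathfrak g)$ it depends
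only on the underlying Hochschild class.

\subsection{Formal completions}
Let $R$ be a Noetherian ring, and let $Z,Z'$ be closed subsets of its spectrum with
ideals $\mathfrak a,\mathfrak b$. The completions of $R$ fit into an exact sequence
\begin{equation}\label{equ:MV}
0\to\hat R_{Z\cup Z'}\to\hat R_Z\oplus\hat R_{Z'}\to\hat R_{Z\cap Z'}\to0 .
\end{equation}
It is the inverse limit of the exact sequences
\[
0\to R/(\mathfrak a^n\cap\mathfrak b^n)\to R/\mathfrak a^n\oplus R/\mathfrak b^n
\to R/(\mathfrak a^n+\mathfrak b^n)\to0,
\]
whose transition maps are surjective. By the Artin--Rees lemma, the ideals
$\mathfrak a^n\cap\mathfrak b^n$ define the $(\mathfrak a\cap\mathfrak b)$-adic
topology. The same sequence holds for free modules of finite rank.

\end{document}
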